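\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sch}{\mathscr S}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\title[Uniqueness from discrete zeros]{Uniqueness from discrete zeros for nonlinear Schr\"odinger type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Schr\"odinger type equations on $\R^n$ with a polynomial nonlinearity and complex lower order coefficients which are analytic in time. We prove that a Sobolev solution of arbitrary size is trivial if, at two different times, it vanishes on sets whose gaps are $o(1/|x|)$. On the line this applies to $\{\pm k^\alpha\}$ for every $\alpha<1/2$, so the threshold is the same as for the Fourier transform. We show that the exponent $1/2$ is sharp for the nonlinear Schr\"odinger equation, and that uniqueness fails for every $\alpha$ if the coefficients are merely smooth in time.
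\end{abstract}

\maketitle

\section{Introduction}

The states of a free quantum particle at two different times are related by the unitary Fourier transform $\mathcal F$:
\begin{equation}\label{free}
e^{iT\Delta}g(x)=(2iT)^{-n/2}e^{i|x|^2/4T}\,\mathcal F\big(e^{i|\cdot|^2/4T}g\big)\Big(\frac{x}{2T}\Big).
\end{equation}
Every uncertainty principle is therefore a uniqueness theorem for the free Schr\"odinger equation, and one may ask whether it survives a potential or a nonlinearity. For Hardy's principle this was shown by Escauriaza, Kenig, Ponce and Vega \cite{EKPV2}.

In a more recent family of uncertainty principles, decay is replaced by vanishing on a discrete set. Radchenko and Viazovska \cite{RV} proved that an even Schwartz function on $\R$ is determined by its values and those of its Fourier transform at the points $\sqrt k$, $k=0,1,\dots$. Ramos and Sousa \cite{RS} treated the nodes $\pm k^\alpha$ for small $\alpha$. Kulikov, Nazarov and Sodin \cite{KNS} then found the critical density; for these nodes their theorem gives uniqueness if $\alpha<1/2$ and non-uniqueness if $\alpha>1/2$. For discrete subsets of $\R^n$ see Adve \cite{Ad}.

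The problem of extending such results to equations with a potential or a nonlinearity was raised by Kehle and Ramos \cite{KR}. They proved uniqueness from zeros on certain sets of codimension one; on the line, and for general potentials, their nodes are powers of $\log(1+k)$. Very recently Jensen, Pilod and Ramos \cite{JPR} obtained discrete uniqueness theorems on the line for potentials under Gevrey bounds and, with no appeal to integrability, for the nonlinearities $|u|^{2p}u$. They show that the solution is a Schwartz function, turn the zeros into decay, and conclude by a theorem of Morgan type.

\medskip

Here we address the following question: is the square root scale of the free equation also the threshold for large solutions of nonlinear equations, in any dimension? We work with
\begin{equation}\label{eq}
Su=W(u,\bar u)\,u,\qquad t\in[0,T],\ x\in\R^n,
\end{equation}
where $W$ is a polynomial and
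\begin{equation}\label{S}
S=D_t-\Delta+\sum_{j=1}^nc_j(t,x)D_{x_j}+c_0(t,x),\qquad D=-i\partial,
\end{equation}
has complex coefficients, analytic in $t$. The answer is affirmative. A solution vanishing at $t=0$ and $t=T$ on sets with gaps $o(1/|x|)$ is zero (Theorem \ref{main}). The scale $1/|x|$ cannot be enlarged (Theorem \ref{sharp}), and analyticity cannot be replaced by smoothness (Theorem \ref{smooth}). As far as we know, this threshold had not been reached for large nonlinear solutions, and no result was available for first order terms, or for nonlinear equations and discrete sets in dimension $n\ge2$.

For the free equation the zeros force $u(0)$ to be an entire function of $x$. A nonlinear equation does not preserve this property, and analyticity in a strip turns gaps of size $1/|x|$ into exponential decay only, which is far from enough for uniqueness. We use derivatives in \emph{time} instead.

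Our argument has points in common with the way in which Arias Junior, Ascanelli, Cappiello and Garetto \cite{AACG} solve the Cauchy problem for \eqref{S} in the Schwartz space $\Sch(\R^n)$. They conjugate $S$ by $\jb x^s=(1+|x|^2)^{s/2}$, so that decay is paid for with derivatives. They put the large parameter of their problem into a separate, bounded conjugation, so that it does not affect the price. We use the first of these conjugations to propagate decay in Section \ref{sec3}. Our proof exchanges decay and derivatives in a closed loop, in the following steps.
\begin{enumerate}
\item For the linearised equation, $k$ powers of decay at two times give back $k$ derivatives. The first order terms are absorbed by a bounded conjugation.
\item The zeros turn $k$ derivatives into $k$ powers of decay, with a small constant. Together with (1) this gives $u(t)\in\Sch(\R^n)$. The idea of gaining decay and regularity from zeros comes from \cite{RS,KR,KNS,JPR}, and the use of Poincar\'e's inequality for this purpose from \cite{KNS}.
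\item We prove an estimate as in (2) for $\partial_t^Nu$, which has no prescribed zeros, with a small constant \emph{independent of $N$}. This is the main new point. It follows from a logarithmic convexity in $N$, after a second bounded conjugation which carries the large parameter.
\item From (1) and (3) we deduce that $u$ is analytic in time and that $u(0)$ decays faster than any Gaussian. In imaginary time $u(0)$ is the final value of a solution of a heat equation, and such a decay forces it to vanish.
\end{enumerate}

The results are stated in Section \ref{sec2}. Steps (1) and (2) are carried out in Section \ref{sec3}. Section \ref{sec4} derives the main theorem from a proposition which is proved in Section \ref{sec5}. Sections \ref{sec6} and \ref{sec7} contain the two counterexamples. Two appendices give proofs of known facts, in the form in which we use them: an energy estimate for $S$ and a lemma on the heat equation.

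\section{Fine sets and main results}\label{sec2}

Let $\mathcal B^\infty(\R^n)$ be the space of smooth functions which are bounded together with all their derivatives. We assume that, for some complex neighbourhood $\Omega$ of $[0,T]$,
\begin{equation}\label{hypc}
c_1,\dots,c_n:\Omega\to\Sch(\R^n)\quad\text{and}\quad c_0:\Omega\to\mathcal B^\infty(\R^n)\quad\text{are holomorphic},
\end{equation}
and that
\begin{equation}\label{hypW}
W\ \text{is a complex polynomial in two variables},\qquad W(0,0)=0.
\end{equation}
Nothing is assumed to be small. We write $c=(c_1,\dots,c_n)$.

\begin{Def}
A set $\Lambda\subset\R^n$ is called
\begin{itemize}
\item[(i)] fine, if $|x|\dist(x,\Lambda)\to0$ as $|x|\to\infty$;
\item[(ii)] sparse, if it is locally finite and $|\lambda|\dist(\lambda,\Lambda\setminus\{\lambda\})\to\infty$ as $|\lambda|\to\infty$, $\lambda\in\Lambda$;
\item[(iii)] polynomially separated, if there are $a,A>0$ such that $|\lambda-\mu|\ge a\jb\lambda^{-A}$ for all distinct $\lambda,\mu\in\Lambda$.
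\end{itemize}
\end{Def}

\begin{Rem}\label{example}
For $\alpha>0$ let $\Lambda^\alpha=\{|k|^{\alpha-1}k:\ k\in\Z^n\setminus\{0\}\}$, which is $\{\pm k^\alpha: k\ge1\}$ when $n=1$. Near a distant point $x$ the spacing of $\Lambda^\alpha$ is comparable to $|x|^{1-1/\alpha}$. Hence $\Lambda^\alpha$ is fine for $\alpha<1/2$, sparse for $\alpha>1/2$, and polynomially separated for all $\alpha$.
\end{Rem}

Our main result is the following.

\begin{Th}\label{main}
Assume \eqref{hypc} and \eqref{hypW}. Let $m>n/2$ be an integer and let $u\in C([0,T];H^m(\R^n))$ solve \eqref{eq}. If $u(0)$ vanishes on a fine set $\Lambda_0$ and $u(T)$ vanishes on a fine set $\Lambda_T$, then $u\equiv0$.
\end{Th}

The next two theorems show the role of the assumptions.

\begin{Th}\label{sharp}
Let $q$ be a polynomial with $q(0)=0$, let $\Lambda_0,\Lambda_T$ be sparse and let $k>n$ be an integer. Then the equation $D_tu-\Delta u=q(|u|^2)u$ has a nonzero solution $u\in C([0,T];H^k(\R^n))$ such that $u(0)$ vanishes on $\Lambda_0$ and $u(T)$ vanishes on $\Lambda_T$.
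\end{Th}

\begin{Th}\label{smooth}
Let $\Lambda$ be polynomially separated. There exist a complex valued $V\in C^\infty([0,T]\times\R^n)$ with compact support and a nonzero solution $u\in C^\infty([0,T];\Sch(\R^n))$ of $D_tu-\Delta u+Vu=0$ such that $u(0)$ and $u(T)$ vanish on $\Lambda$.
\end{Th}

\begin{Rem}
For the equations $i\partial_tu+\Delta u=\pm|u|^{2p}u$, $p=1,2,\dots$, in any dimension, vanishing on $\Lambda^\alpha$ at two times thus implies $u\equiv0$ if $\alpha<1/2$ and does not if $\alpha>1/2$. We do not decide the case $\alpha=1/2$, where the answer depends on $T$ already for the free equation on the line \cite{KNS}.
\end{Rem}

\subsection{Weighted Sobolev spaces}
We write $\|\cdot\|$ for the norm of $L^2(\R^n)$, and $L^pE$ for $L^p([0,T];E)$. Let $H^{s,M}$ be the space with norm $\|\jb x^M\jb D^sf\|$. For an integer $k\ge0$ let $\Sigma^k=H^{k,0}\cap H^{0,k}$. We shall use the following standard facts. The norm of $\Sigma^k$ is equivalent to $\sum_{|\alpha|+|\beta|\le k}\|x^\alpha\partial^\beta f\|$. Consequently $\mathcal F$, $e^{it\Delta}$ and multiplication by $e^{it|x|^2}$ are isomorphisms of $\Sigma^k$, locally uniformly in $t$. For $k>n/2$ and $\eta>0$,
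\begin{gather}
\|fg\|_{\Sigma^k}\le C\|f\|_{H^k}\|g\|_{\Sigma^k},\label{alg}\\
\|f\|_{\Sigma^{k-1}}+\|f\|_{H^{k-1/2}}\le\eta\|f\|_{\Sigma^k}+C_\eta\|f\|.\label{interp}
\end{gather}
The classical operators
$$J_\tau(t)=x+2i(t-\tau)\nabla=e^{i(t-\tau)\Delta}\,x\,e^{-i(t-\tau)\Delta},$$
see for instance \cite{HNT}, commute with $D_t-\Delta$. Uniformly for $t\in[0,T]$ we have
\begin{equation}\label{J}
\|f\|_{\Sigma^k}\simeq\sum_{|\beta|\le k}\big(\|J_0(t)^\beta f\|+\|J_T(t)^\beta f\|\big).
\end{equation}
Indeed, if $g=e^{-it\Delta}f$, the right-hand side is equivalent to $\|\jb x^kg\|+\|\jb x^ke^{iT\Delta}g\|$, hence by \eqref{free} to $\|e^{i|x|^2/4T}g\|_{\Sigma^k}$.

\subsection{Functions with many zeros}
The zeros enter only through the next lemma, a variant of an inequality of Madych and Potter \cite{MP}.

\begin{Lemma}\label{zeros}
For every integer $k>n/2$ there exist $b_k,C_k>0$ with the following property. Let $Q$ be a cube of side $\ell$ and let $f=f_0+f_1$ with $f_0\in H^k(\R^n)$, $f_1\in H^{k+1}(\R^n)$. If every point of $Q$ is within distance $b_k\ell$ of a zero of $f$, then
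$$\|f\|_{L^2(Q)}+\ell\|\nabla f\|_{L^2(Q)}\le C_k\big(\ell^k\|\nabla^kf_0\|_{L^2(Q)}+\ell^{k+1}\|\nabla^{k+1}f_1\|_{L^2(Q)}\big).$$
\end{Lemma}

\begin{proof}
By scaling we take $\ell=1$. Call $r$ the quantity in brackets. Poincar\'e's inequality, applied to $f_0$ and to $f_1$, gives a polynomial $p$ of degree at most $k$ with $\|f-p\|_{H^k(Q)}\le Cr$. By Sobolev's inequality, $|p|\le Cr$ at the zeros of $f$ in $Q$. Let $Q'$ be the concentric cube of side $1/2$ and let $b_k<1/4$. Since all norms on polynomials of degree at most $k$ are equivalent,
$$\|p\|_{L^\infty(Q')}\le Cr+b_k\|\nabla p\|_{L^\infty(Q)}\le Cr+Cb_k\|p\|_{L^\infty(Q')}.$$
For $b_k$ small this yields $\|p\|_{H^1(Q)}\le Cr$, and the lemma follows.
\end{proof}

Throughout the paper we use the annuli
$$A_R=\{R\le|x|\le2R\},\quad A_R'=\{R/2\le|x|\le4R\},\quad A_R^*=\{R/4\le|x|\le8R\}.$$

\section{The linearised problem and Schwartz regularity}\label{sec3}

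We start from the energy estimate for $S$, including the local smoothing effect. It is due to Doi \cite{Doi}, see also \cite{KB}; the proof is recalled in Appendix \ref{appA}.

\begin{Lemma}\label{energy}
Let $s\in\R$, $\tau\in\{0,T\}$, $g\in H^s$, $F\in L^1H^s$ and $G\in L^2H^{s-1/2,2}$. The problem $Sz=F+G$, $z(\tau)=g$ has a unique solution $z\in C([0,T];H^s)$, and
$$\|z\|_{L^\infty H^s}+\|z\|_{L^2H^{s+1/2,-2}}\le C_s\big(\|g\|_{H^s}+\|F\|_{L^1H^s}+\|G\|_{L^2H^{s-1/2,2}}\big).$$
The same holds, with the same constant, on every subinterval containing $\tau$.
\end{Lemma}

Accordingly, we set
$$\|w\|_{X^k}=\|w\|_{L^\infty\Sigma^k}+\|w\|_{L^2H^{k+1/2,-2}},\qquad\|G\|_{Y^k}=\|G\|_{L^2H^{k-1/2,k+2}}.$$
In the next estimate no derivative of $w(0)$ or $w(T)$ appears on the right.

\begin{Prop}\label{two}
Let $k>n/2$ be an integer and let $\mathcal K$ be a compact subset of $C([0,T];H^k)$. There exists $C>0$ such that, if $a,b\in\mathcal K$ and $w\in C([0,T];\Sigma^k)$ solves $Sw=aw+b\bar w+F+G$, then
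\begin{equation}\label{twoest}
\|w\|_{X^k}\le C\big(\|w(0)\|_{H^{0,k}}+\|w(T)\|_{H^{0,k}}+\|F\|_{L^1\Sigma^k}+\|G\|_{Y^k}\big).
\end{equation}
\end{Prop}

\begin{proof}
Call $r$ the quantity in brackets. Given $\eta>0$, by compactness we can write $a=a'+a''$ and $b=b'+b''$, where $a'',b''$ have norm at most $\eta$ in $C([0,T];H^k)$ and $a',b'$ belong to a finite subset of $C([0,T];\Sch)$ depending only on $\mathcal K$ and $\eta$.

For $\tau\in\{0,T\}$ and $|\beta|\le k$, the function $z=J_\tau^\beta w\in C([0,T];L^2)$ satisfies $z(\tau)=x^\beta w(\tau)$ and
$$Sz=\Big\{J_\tau^\beta(a''w+b''\bar w+F)+[c_0,J_\tau^\beta]w\Big\}+\Big\{J_\tau^\beta(a'w+b'\bar w+G)+[c\cdot D,J_\tau^\beta]w\Big\}.$$
We estimate the first brace in $L^1L^2$, using \eqref{alg} and the fact that $[c_0,J_\tau^\beta]$ maps $\Sigma^{k-1}$ to $L^2$. We estimate the second in $L^2H^{-1/2,2}$. Here $J_\tau^\beta a'$, $J_\tau^\beta b'$ and $[c\cdot D,J_\tau^\beta]$ are differential operators of order at most $k$ with Schwartz coefficients, so they map $H^{k-1/2}$ to $H^{-1/2,2}$, while $J_\tau^\beta$ maps $H^{k-1/2,k+2}$ to the same space. Lemma \ref{energy} with $s=0$ and \eqref{J} give
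$$\|w\|_{L^\infty\Sigma^k}\le Cr+C\eta\|w\|_{L^\infty\Sigma^k}+C_\eta\big(\|w\|_{L^\infty\Sigma^{k-1}}+\|w\|_{L^\infty H^{k-1/2}}\big).$$
Fixing $\eta$ small and then using \eqref{interp}, we get $\|w\|_{L^\infty\Sigma^k}\le Cr+C\|w\|_{L^\infty L^2}$. The last term is at most $Cr$ by Lemma \ref{energy} and Gronwall's inequality, since $a$ and $b$ are bounded. The remaining part of the norm of $X^k$ is now controlled by Lemma \ref{energy} with $s=k$.
\end{proof}

\begin{Prop}\label{schwartz}
Under the assumptions of Theorem \ref{main}, $u\in C^\infty([0,T];\Sch(\R^n))$.
\end{Prop}

\begin{proof}
Suppose that $u\in C([0,T];H^k)$ for some integer $k\ge m$. We prove that $u$ is continuous with values in $\Sigma^k$ and in $H^{k+1}$. By induction this gives $u\in C([0,T];\Sch)$, and smoothness in time then follows from the equation.

Let $\tau\in\{0,T\}$, $f=u(\tau)=f_0+f_1$, $0<\eta\le1$ and $\ell=\eta/R$. Since $\Lambda_\tau$ is fine, for $R\ge R_\eta$ we can apply Lemma \ref{zeros} to the cubes of a grid of side $\ell$ which meet $A_R'$. We obtain
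\begin{equation}\label{annulus}
\|f\|_{L^2(A_R')}+\ell\|\nabla f\|_{L^2(A_R')}\le C\big(\ell^k\|\nabla^kf_0\|_{L^2(A_R^*)}+\ell^{k+1}\|\nabla^{k+1}f_1\|_{L^2(A_R^*)}\big).
\end{equation}

\emph{Decay.} Taking $f_1=0$ in \eqref{annulus} and summing over dyadic $R$, we find $u(0)\in\Sigma^k$. We show by induction on $s=0,\dots,k$ that $\jb x^su\in C([0,T];H^{k-s})$. Let $s\ge1$ and $\theta=\jb x^s\jb{\varepsilon x}^{-s}$, $0<\varepsilon\le1$. Then
$$S(\theta u)=W(u,\bar u)\theta u+[S,\theta]u.$$
The commutator is of first order, and its coefficients and their derivatives are $O(\jb x^{s-1})$ uniformly in $\varepsilon$. So $[S,\theta]u$ is bounded in $L^\infty H^{k-s}$ by the inductive hypothesis. Moreover $W(u,\bar u)\in C([0,T];H^k)$ is a multiplier of $H^{k-s}$. Lemma \ref{energy} and Gronwall's inequality bound $\theta u$ in $L^\infty H^{k-s}$, uniformly in $\varepsilon$. Hence $\jb x^su$ and $S(\jb x^su)$ belong to $L^\infty H^{k-s}$, and continuity in time follows from the existence and uniqueness in Lemma \ref{energy}. Thus $u\in C([0,T];\Sigma^k)$, and $\|u\|_{X^k}<\infty$ by the same lemma.

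\emph{Regularity.} Let $|y|\le h\le1$, denote translation in $x$ by $u^y=u(\cdot,\cdot+y)$, and set
$$w_y=u^y-u,\qquad\omega(h)=\sup_{|y|\le h}\|w_y\|_{L^\infty H^k}<\infty.$$
We have
$$Sw_y=a_yw_y+b_y\bar w_y+(c_0-c_0^y)u^y+(c-c^y)\cdot Du^y,$$
where $a_y,b_y$ are polynomials without constant term in $u,u^y$ and their conjugates. For $|y|\le1$ they range in a compact subset of $C([0,T];H^k)$. The last two terms are $O(h)$ in $L^1\Sigma^k$ and in $Y^k$ respectively. By Proposition \ref{two},
\begin{equation}\label{omega}
\omega(h)\le C\sup_{|y|\le h}\big(\|w_y(0)\|_{H^{0,k}}+\|w_y(T)\|_{H^{0,k}}\big)+Ch.
\end{equation}
Now let $f_1$ be the convolution of $f=u(\tau)$ with a standard mollifier supported in $\{|y|\le h\}$, and $f_0=f-f_1$. Then $\|\nabla^kf_0\|+h\|\nabla^{k+1}f_1\|\le C\omega(h)$. For $R\ge\max\{R_\eta,2\}$, \eqref{annulus} gives
\begin{align*}
\|w_y(\tau)\|_{L^2(A_R)}&\le\min\big\{2\|f\|_{L^2(A_R')},\ h\|\nabla f\|_{L^2(A_R')}\big\}\\
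&\le C\ell^k\big(\|\nabla^kf_0\|_{L^2(A_R^*)}+h\|\nabla^{k+1}f_1\|_{L^2(A_R^*)}\big),
\end{align*}
where we use the first entry of the minimum if $\ell\le h$ and the second if $\ell>h$. We multiply by $R^k$ and sum the squares over dyadic $R$. On the remaining ball we use $\|w_y(\tau)\|\le h\|\nabla f\|$. The result is
$$\|w_y(\tau)\|_{H^{0,k}}\le C\eta^k\omega(h)+C_\eta h.$$
For $\eta$ small, \eqref{omega} yields $\omega(h)\le Ch$. Hence $u(t)$ is bounded in $H^{k+1}$, and so is $Su(t)$. By Lemma \ref{energy}, $u\in C([0,T];H^{k+1})$.
\end{proof}

\section{From Schwartz regularity to uniqueness}\label{sec4}

In this section and in the next one $u$ is the solution in Theorem \ref{main}. Constants may depend on $u$ and on the equation, but not on the parameters $N,\rho,L,R$ introduced below. Set $X=X^{2m}$ and
$$Z_N(\rho)=\sum_{k=1}^N\frac{\rho^k}{k!}\|\partial_t^ku\|_X,$$
which is finite by Proposition \ref{schwartz}.

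For a function $f$ of $(t,x)$ and a given norm $|\cdot|$, write $[f]=\sum_{k=1}^N\rho^k|\partial_t^kf|/k!$. For a bounded bilinear product, Leibniz' rule gives
\begin{equation}\label{leib}
[fg]\le C\big(|f|\,[g]+[f]\,|g|+[f][g]\big),
\end{equation}
where $[f][g]$ accounts for the terms in which both factors are differentiated. Fix $\rho_0\in(0,1]$ such that $\Omega$ contains the closed discs of radius $2\rho_0$ centred on $[0,T]$. For $\rho\le\rho_0$, Cauchy's estimates give $[c_j]\le C\rho$ in each seminorm of the spaces in \eqref{hypc}, uniformly in $t$. The same is true for any fixed derivative of $c_j$ or $\bar c_j$.

The following proposition is the heart of the argument. We first show how it implies Theorem \ref{main}, and prove it in Section \ref{sec5}.

\begin{Prop}\label{key}
There exist $\gamma,C>0$, and for each $L\ge1$ a number $R(L)\ge1$, with the following property. Suppose that $\tau\in\{0,T\}$, $0<\rho\le\rho_0$, $R\ge R(L)$ and
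\begin{equation}\label{cond}
m\le N\le\min\Big\{\gamma LR^2,\ \frac{\rho L^2R^2}{2}\Big\},\qquad Z_N(\rho)\le1.
\end{equation}
Then
\begin{align}
\|u(\tau)\|_{L^2(A_R)}&\le e^{-LR^2}+C2^{-N},\label{key1}\\
\|\partial_t^Nu(\tau)\|_{L^2(A_R)}&\le\frac{C}{L^2R^2}\|\partial_t^Nu(\tau)\|_{H^2(A_R^*)}+(2LR)^{2N}e^{-LR^2}.\label{key2}
\end{align}
\end{Prop}

\subsection{Analyticity in time}
We claim that there is $\rho_1\in(0,\rho_0]$ such that
\begin{equation}\label{analytic}
Z_N(\rho_1)\le1\qquad\text{for all }N.
\end{equation}
Let $N>m$ and $L\ge1$. Put $u_k=\partial_t^ku$ and $R_k=(2k/\rho L^2)^{1/2}$. Suppose that $Z_N=Z_N(\rho)\le1$, and that $\rho\le\rho_0$ is so small, depending on $L$, that
\begin{equation}\label{small}
\rho L\le\min\{2\gamma,1/16\},\qquad R_1\ge R(L).
\end{equation}

Let $a,b$ be the derivatives of $W(u,\bar u)u$ with respect to $u$ and $\bar u$. By \eqref{hypW} they belong to $C([0,T];H^{2m})$. Differentiating \eqref{eq} $k\ge1$ times we get
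$$Su_k=au_k+b\bar u_k+F_k+G_k,\qquad G_k=-\sum_{l=1}^k\binom kl\partial_t^lc\cdot Du_{k-l}.$$
Here $F_k$ consists of $-\sum_{l=1}^k\binom kl(\partial_t^lc_0)u_{k-l}$ and of the terms of the nonlinearity in which at least two factors are differentiated. A first order operator with Schwartz coefficients maps $H^{2m+1/2,-2}$ to $H^{2m-1/2,2m+2}$. Hence \eqref{alg} and \eqref{leib} give
\begin{equation}\label{FG}
\sum_{k=1}^N\frac{\rho^k}{k!}\big(\|F_k\|_{L^1\Sigma^{2m}}+\|G_k\|_{Y^{2m}}\big)\le C(Z_N^2+\rho).
\end{equation}

Next we estimate $u_k(\tau)$ for $\tau\in\{0,T\}$ and $m<k\le N$. By \eqref{small}, condition \eqref{cond} holds with $k$ in place of $N$ for every $R\ge R_k$. We multiply \eqref{key2} by $R^{2m}$ and sum the squares over $R=2^jR_k$, $j\ge0$. Since $(2LR)^{2k}e^{-LR^2/2}\le(8L)^kk!$, we obtain
\begin{equation}\label{ends}
\|u_k(\tau)\|_{H^{0,2m}}\le CL^{-2}\|u_k\|_X+C(8L)^kk!+CR_k^{2m}\|u_k(\tau)\|,
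\end{equation}
the last term being the contribution of the ball $\{|x|\le R_k\}$. For this term,
$$\frac{\rho^k}{k!}R_k^{2m}\|u_k(\tau)\|\le CL^{-2m}\frac{\rho^{k-m}}{(k-m)!}\|\partial_t^{k-m}u_m(\tau)\|.$$
Using the equation $m$ times, we write $u_m$ as a finite sum of terms $\beta(t,x)\prod_{i=1}^p\partial_x^{\alpha_i}v_i$, where $p\ge1$, $v_i\in\{u,\bar u\}$, $\sum|\alpha_i|\le2m$, and $\beta$ is a polynomial in the $c_j$, $\bar c_j$ and their derivatives. By the Gagliardo--Nirenberg inequalities these products are bounded from $L^\infty\times(H^{2m})^p$ to $L^2$. So \eqref{leib} gives $[u_m]\le C(Z_N+\rho)$ in the norm of $L^\infty L^2$, and \eqref{ends} implies
\begin{equation}\label{ends2}
\sum_{k=m+1}^N\frac{\rho^k}{k!}\|u_k(\tau)\|_{H^{0,2m}}\le C(L^{-2}Z_N+L\rho).
\end{equation}

We now apply Proposition \ref{two}, with Sobolev index $2m$ and $\mathcal K=\{a,b\}$, to $u_k$ for $m<k\le N$. The terms of $Z_N$ with $k\le m$ are at most $C\rho$. By \eqref{FG} and \eqref{ends2},
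$$Z_N\le C_*\big(L^{-2}Z_N+Z_N^2+L\rho\big),$$
with $C_*\ge1$ independent of $N$, $L$ and $\rho$. Choose $L^2=4C_*$, and then $\rho_1\le\rho_0$ satisfying \eqref{small} and $2C_*L\rho_1<1/(4C_*)$. For $0<\rho\le\rho_1$,
$$Z_N(\rho)\le\frac1{4C_*}\quad\Longrightarrow\quad Z_N(\rho)\le2C_*L\rho<\frac1{4C_*}.$$
Since $Z_N$ is a polynomial in $\rho$ vanishing at $0$, it cannot reach the value $1/(4C_*)$ on $[0,\rho_1]$. This proves \eqref{analytic}.

\subsection{Proof of Theorem \ref{main}}
Let $L\ge\max\{1,2\gamma/\rho_1\}$ be arbitrary. By \eqref{analytic}, for all large $R$ we can use \eqref{key1} with $\rho=\rho_1$ and $N=\lfloor\gamma LR^2\rfloor$. This gives
$$\|u(0)\|_{L^2(A_R)}\le e^{-LR^2}+C2^{-\gamma LR^2}.$$
As $\gamma$ does not depend on $L$, we conclude that
\begin{equation}\label{gauss}
e^{K|x|^2}u(0)\in L^2(\R^n)\qquad\text{for every }K>0.
\end{equation}

By \eqref{analytic}, $u$ extends to a holomorphic function of $z$, $|z|<\rho_1$, with values in $H^{2m}\subset L^\infty$. Set $\tilde u(z)=\overline{u(\bar z)}$. By analytic continuation,
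$$D_zu=\Delta u-c\cdot Du+\big(W(u,\tilde u)-c_0\big)u,\qquad|z|<\rho_1.$$
Therefore $w(s)=u(-is)$ belongs to $C^1([-\rho_1/2,0];H^2)$ and satisfies
$$|\partial_sw-\Delta w|\le C(|w|+|\nabla w|).$$
By \eqref{gauss} and Lemma \ref{heat}, $u(0)=w(0)=0$. Lemma \ref{energy} and Gronwall's inequality then give $u\equiv0$. \qed

\section{Proof of Proposition \ref{key}}\label{sec5}

For a normal operator $P$ the sequence $\|P^kg\|$ is logarithmically convex, so if it grows fast at the beginning it grows fast for ever. We shall see that the time derivatives of $u$, suitably localised, almost have this property, and that the zeros force fast growth at the beginning. The argument is a discrete counterpart of the convexity method of Agmon and Nirenberg \cite{AN}.

We set
$$E=L^2R^2,\qquad h=\frac1{LR^2}=\frac LE,\qquad\varepsilon=e^{-LR^2},\qquad v_k=D_t^ku(\tau).$$
By enlarging $R(L)$ we may assume that $h$ is as small as we wish. Condition \eqref{cond} gives $Nh\le\gamma$ and $N/\rho\le E/2$. In particular,
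\begin{equation}\label{apriori}
\|v_k\|_{H^{2m}}\le Ck!\rho^{-k}\le CE^k,\qquad0\le k\le N.
\end{equation}

\subsection{Conjugation by a bounded weight}
We regard \eqref{eq} as the linear equation
\begin{equation}\label{lin}
D_tu=\Delta u-c\cdot Du+Vu,\qquad V=W(u,\bar u)-c_0.
\end{equation}
Since $Z_N(\rho)\le1$, \eqref{leib} gives $|\partial_t^lV|+\jb x|\partial_t^lc|\le Cl!\rho^{-l}$ for $l\le N$. Moreover $\binom kll!\rho^{-l}\le(E/2)^l$ for $l\le k\le N$. Differentiating \eqref{lin} we obtain, for $0\le k\le N$,
\begin{equation}\label{rec0}
v_{k+1}=\Delta v_k+e_k,\qquad|e_k|\le C\sum_{l=0}^k\Big(\frac E2\Big)^l\big(|v_{k-l}|+\jb x^{-1}|\nabla v_{k-l}|\big).
\end{equation}

Fix smooth functions $\chi_1$ and $\Phi$ with $0\le\chi_1\le1$ and $-1\le\Phi\le0$, such that $\chi_1=1$ on $A_1'$, $\chi_1=0$ outside $A_1^*$, $\Phi=0$ on $A_1$ and $\Phi=-1$ outside $A_1'$. Put
$$\chi(x)=\chi_1(x/R),\qquad\varphi(x)=LR^2\Phi(x/R).$$
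Then $e^\varphi\le1$, $e^\varphi=\varepsilon$ on the support of $\nabla\chi$, and
\begin{equation}\label{phi}
|\nabla^j\varphi|\le C_jLR^{2-j}\le C_jE^{j/2},\qquad j\ge1.
\end{equation}
Define
$$P=E^{-1}e^\varphi\Delta e^{-\varphi},\qquad g_k=E^{-k}e^\varphi\chi v_k\in C_c^\infty(\R^n).$$
The symmetric and antisymmetric parts of $EP$ are $\Delta+|\nabla\varphi|^2$ and $-2\nabla\varphi\cdot\nabla-\Delta\varphi$. Integration by parts gives, for $g\in C_c^\infty(\R^n)$,
\begin{align*}
-E\re(Pg,g)&=\|\nabla g\|^2-\|g\nabla\varphi\|^2,\\
E^2\big(\|Pg\|^2-\|P^*g\|^2\big)&=\int8\varphi''\nabla g\cdot\nabla\bar g+\big(8\varphi''\nabla\varphi\cdot\nabla\varphi-2\Delta^2\varphi\big)|g|^2\,dx.
\end{align*}
By \eqref{phi} we deduce
\begin{align}
\|\nabla g\|^2&\le CE\big(\|Pg\|^2+\|g\|^2\big),\label{grad}\\
\|P^*g\|^2&\le\|Pg\|^2+Ch\big(\|Pg\|^2+\|g\|^2\big).\label{normal}
\end{align}

\subsection{Logarithmic convexity}
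We work with the nondecreasing sequences
$$M_k=\max\{\varepsilon,\|g_0\|,\dots,\|g_k\|\},\qquad M_k^*=\max\{M_k,\|Pg_0\|,\dots,\|Pg_k\|\}.$$
Let $0\le k\le N$. By \eqref{rec0},
\begin{equation}\label{rec}
g_{k+1}=Pg_k+f_k,\qquad f_k=E^{-k-1}e^\varphi\big(\chi e_k-[\Delta,\chi]v_k\big).
\end{equation}
By \eqref{apriori} the commutator contributes at most $C\varepsilon/E$ to $\|f_k\|$. For $j\le k$, \eqref{apriori}, \eqref{phi} and \eqref{grad} give
$$E^{-j}\|e^\varphi\chi\nabla v_j\|\le\|\nabla g_j\|+CE^{1/2}\|g_j\|+C\varepsilon\le CE^{1/2}M_k^*.$$
On the support of $\chi$ we have $\jb x^{-1}\le4/R$, and $E^{1/2}/R=L$. Summing the geometric series in \eqref{rec0}, we find
$$\|f_k\|\le CE^{-1}(1+L)M_k^*\le ChM_k^*.$$
Then \eqref{rec} implies $M_k^*\le M_{k+1}+ChM_k^*$, so $M_k^*\le(1+Ch)M_{k+1}$. Using also \eqref{normal} we arrive at
\begin{equation}\label{bounds}
\|f_k\|\le ChM_{k+1},\qquad\|P^*g_k\|\le(1+Ch)M_{k+1},\qquad0\le k\le N.
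\end{equation}
Hence, for $1\le k\le N$,
$$\|g_k\|^2=(g_{k-1},P^*g_k)+(f_{k-1},g_k)\le(1+Ch)M_{k-1}M_{k+1}+ChM_k^2.$$
If $M_k>M_{k-1}$, then $M_k=\|g_k\|$ and we get
$$M_k^2\le(1+C_1h)M_{k-1}M_{k+1}.$$
If $M_k=M_{k-1}$, the same inequality is trivial. We choose $\gamma=(\log2)/C_1$, so that $(1+C_1h)^N\le2$. The ratios $r_k=M_{k+1}/M_k\ge1$ then satisfy
\begin{equation}\label{ratio}
r_j\le2r_k,\qquad0\le j\le k\le N.
\end{equation}

\subsection{The effect of the zeros}
We claim that, if $R(L)$ is large enough,
\begin{equation}\label{claim}
r_0,\dots,r_{m-1}\le4\quad\Longrightarrow\quad M_0=\varepsilon.
\end{equation}
The function $g_0$ vanishes on $\Lambda_\tau$ and outside $A_R^*$. Since $\Lambda_\tau$ is fine, every point of $\R^n$ is within distance $\delta(R)=o(1/R)$ of a zero of $g_0$. Lemma \ref{zeros}, with $k=2m$ and $f_1=0$, applied on a grid of side $\delta(R)/b_{2m}$, gives
\begin{equation}\label{g0}
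\|g_0\|\le C\delta(R)^{2m}\|\Delta^mg_0\|.
\end{equation}
The coefficients of \eqref{lin} are bounded with all their derivatives. Thus $v_m=Qv_0$, where $Q-\Delta^m$ is a differential operator of order at most $2m-1$ with bounded coefficients, independent of the parameters. Therefore
$$E^mg_m=e^\varphi Qe^{-\varphi}g_0-e^\varphi[Q,\chi]v_0,$$
and by \eqref{phi}
$$\|\Delta^mg_0\|\le E^m\|g_m\|+C\sum_{j<2m}E^{m-j/2}\|\nabla^jg_0\|+C\varepsilon.$$
By interpolation the middle term is at most $\frac12\|\Delta^mg_0\|+CE^m\|g_0\|$. So $\|\Delta^mg_0\|\le CE^mM_m$. Under the hypothesis of \eqref{claim} we have $M_m\le4^mM_0$, and \eqref{g0} yields
$$\|g_0\|\le C\big(LR\,\delta(R)\big)^{2m}M_0\le\tfrac12M_0$$
for $R\ge R(L)$. Since $M_0=\max\{\varepsilon,\|g_0\|\}$, this proves \eqref{claim}.

\subsection{Conclusion}
Recall that $g_k=E^{-k}v_k$ on $A_R$.

If $M_0=\varepsilon$, then \eqref{key1} is clear. Otherwise \eqref{claim} gives $r_j>4$ for some $j<m$, and \eqref{ratio} gives $r_k>2$ for $m\le k\le N$. Hence $M_0\le2^{m-N}M_N$. Since $M_N\le C$ by \eqref{apriori}, we obtain \eqref{key1}.

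To prove \eqref{key2}, suppose first that $r_N\le2$. By \eqref{ratio} all the ratios are at most $4$, so $M_0=\varepsilon$ and $\|g_N\|\le4^N\varepsilon$. Hence $\|v_N\|_{L^2(A_R)}\le(4E)^N\varepsilon$, which is the last term in \eqref{key2}. Suppose now that $r_N>2$. Then $M_{N+1}=\|g_{N+1}\|$, and by \eqref{rec} and \eqref{bounds}
$$M_{N+1}\le\|Pg_N\|+\tfrac12M_{N+1}.$$
Thus $\|g_N\|\le M_N\le\frac12M_{N+1}\le\|Pg_N\|$. As $Pg_N=E^{-N-1}e^\varphi\Delta(\chi v_N)$ and $e^\varphi\le1$, we conclude that
$$\|v_N\|_{L^2(A_R)}\le E^{-1}\|\Delta(\chi v_N)\|\le CE^{-1}\|v_N\|_{H^2(A_R^*)}.$$
This completes the proof of Proposition \ref{key}. \qed

\section{Non-uniqueness in the case of sparse sets}\label{sec6}

In this section we prove Theorem \ref{sharp}. By scaling we may take $T=1/2$. Since $\Sigma^k$ is an algebra on which $e^{it\Delta}$ acts boundedly, the contraction principle gives, for each small $f\in\Sigma^k$, a solution $u\in C([0,T];\Sigma^k)$ with $u(0)=e^{-i|x|^2/2}f$. By \eqref{free} and Duhamel's formula,
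$$u(T)=i^{-n/2}e^{i|x|^2/2}\big(\mathcal Ff+\mathcal E(f)\big),$$
where $\mathcal E$ is odd, takes values in $\Sigma^k$, and has Lipschitz constant $O(r^2)$ on the ball of radius $r$ of $\Sigma^k$. We need a small $f\neq0$ such that $f=0$ on $\Lambda_0$ and $\mathcal Ff+\mathcal E(f)=0$ on $\Lambda_T$.

\subsection{Linear interpolation}
Let $M\ge1$. Call a set $\Gamma\subset\{|x|\ge2M\}$ admissible if the balls $B(\lambda,M/|\lambda|)$, $\lambda\in\Gamma$, are disjoint. Let $\ell_\Gamma$ be the space of sequences with norm $\|a\|_\Gamma^2=\sum_{\lambda\in\Gamma}|\lambda|^{2k-n}|a_\lambda|^2$. For $0<\theta\le1$, Sobolev's inequality on the balls $B(\lambda,\theta/|\lambda|)$ gives
\begin{equation}\label{trace}
\|f|_\Gamma\|_\Gamma\le C\theta^{-n/2}\big(\||x|^kf\|+\theta^k\|\nabla^kf\|\big).
\end{equation}
Fix $\phi\in C_c^\infty(B(0,1))$ with $\phi(0)=1$ and let $I_\Gamma a=\sum_\lambda a_\lambda\phi(|\lambda|(x-\lambda)/M)$. Then $I_\Gamma a|_\Gamma=a$ and
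$$\|\jb x^kI_\Gamma a\|\le CM^{n/2}\|a\|_\Gamma,\qquad\|\nabla^kI_\Gamma a\|\le CM^{n/2-k}\|a\|_\Gamma.$$
If $\Gamma'$ is also admissible, \eqref{trace} with $\theta=1/M$ and Plancherel's theorem give
$$\|(\mathcal F^{\pm1}I_\Gamma a)|_{\Gamma'}\|_{\Gamma'}\le CM^{n-k}\|a\|_\Gamma.$$
The constant depends only on $n$, $k$ and $\phi$, and we fix $M$ so that $CM^{n-k}\le1/2$. The bounded map
$$\Sigma^k\ni f\mapsto(f|_\Gamma,\mathcal Ff|_{\Gamma'})\in\ell_\Gamma\oplus\ell_{\Gamma'},$$
composed with $(a,a')\mapsto I_\Gamma a+\mathcal F^{-1}I_{\Gamma'}a'$, differs from the identity by an operator of norm at most $1/2$. So it has a bounded linear right inverse $\mathcal P$.

\subsection{The nonlinear problem}
As $\Lambda_0$ and $\Lambda_T$ are sparse, they become admissible after finitely many points are removed, say $p$ points in all. Let $\Gamma'$ be what is left of $\Lambda_T$. Let $\Gamma$ be what is left of $\Lambda_0$, together with $p+1$ new points chosen so that $\Gamma$ is still admissible. This is obviously possible if $\Lambda_0$ is finite. Otherwise we take points at distance $10M/|\lambda|$ from $p+1$ sufficiently distant points $\lambda\in\Lambda_0$.

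Identify $\zeta\in\C^{p+1}$ with an element of $\ell_\Gamma$ supported on the new points. For small $\zeta$ the equation
$$f=\mathcal P\big(\zeta,-\mathcal E(f)|_{\Gamma'}\big)$$
has a unique small solution $f_\zeta$ by the contraction principle, and $\zeta\mapsto f_\zeta$ is continuous and odd. The function $f_\zeta$ takes the values $\zeta$ at the new points, and it satisfies the required conditions except at the $p$ removed points. These $p$ conditions ask for a zero of a continuous odd map from a small sphere of $\C^{p+1}$ to $\C^p$. Such a zero exists by the Borsuk--Ulam theorem, and Theorem \ref{sharp} follows. \qed

\section{Non-uniqueness in the case of smooth coefficients}\label{sec7}

We finally prove Theorem \ref{smooth}. The potential will emit, just before time $T$, a small wave which focuses at each point of $\Lambda$.

Since $\Lambda$ is polynomially separated, it is locally finite, $\sum_{\lambda\in\Lambda}\jb\lambda^{-j}<\infty$ for large $j$, and
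\begin{equation}\label{sep}
\jb\mu\le\jb\lambda+|\mu-\lambda|\le C\jb\lambda^{A+1}|\mu-\lambda|\qquad\text{for distinct }\lambda,\mu\in\Lambda.
\end{equation}
After a translation, there is a closed ball $B$ with centre $0$ and radius $r$ such that $\dist(B,\Lambda)\ge r$. Take $\chi\in C_c^\infty(\R^n)$ supported in the interior of $B$ and $0\le\zeta\in C_c^\infty(1,2)$, both with integral $1$. Fix $p\ge A+2$ with $\sum_\lambda\jb\lambda^{-pn/2}<\infty$. For a small $\varepsilon>0$ and $\lambda\in\Lambda$ set
\begin{gather*}
\sigma_\lambda=\varepsilon\jb\lambda^{-p},\qquad\psi_{\lambda,\sigma}(x)=(4\pi i\sigma)^{n/2}\chi(x)e^{-i|x-\lambda|^2/4\sigma},\\
F_\lambda(t)=\frac1{\sigma_\lambda}\zeta\Big(\frac{T-t}{\sigma_\lambda}\Big)\psi_{\lambda,T-t},\qquad w_\lambda(t)=\int_0^te^{i(t-t')\Delta}F_\lambda(t')\,dt'.
\end{gather*}

\subsection{The values on $\Lambda$}
From the kernel of the free group,
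$$e^{i\sigma\Delta}\psi_{\lambda,\sigma}(y)=e^{i(|y|^2-|\lambda|^2)/4\sigma}\int e^{-ix\cdot(y-\lambda)/2\sigma}\chi(x)\,dx.$$
Thus $w_\lambda(T,\lambda)=1$ and, by \eqref{sep}, for $\mu\in\Lambda\setminus\{\lambda\}$ and every $j$,
$$|w_\lambda(T,\mu)|\le C_j\Big(\frac{\sigma_\lambda}{|\mu-\lambda|}\Big)^j\le C_j'\Big(\frac{\varepsilon}{\jb\lambda\jb\mu}\Big)^j.$$
So the matrix $(w_\lambda(T,\mu))$ has the form $I+K$, where $K$ maps $\ell^\infty(\Lambda)$ to rapidly decreasing sequences and, for small $\varepsilon$, has norm at most $1/2$ on $\ell^\infty(\Lambda)$. Let $U(t)=e^{i(t-T/2)\Delta}e^{-|x|^2}$. There is a rapidly decreasing sequence $(a_\lambda)$, bounded independently of $\varepsilon$, such that
$$\sum_\lambda a_\lambda w_\lambda(T,\mu)=-U(T,\mu),\qquad\mu\in\Lambda.$$
Each derivative of $F_\lambda$ is bounded by a constant times a power of $\jb\lambda$. Hence $\sum a_\lambda F_\lambda$ is smooth on $[0,T]\times\R^n$ and vanishes for $x$ outside the support of $\chi$. It follows that $w=\sum a_\lambda w_\lambda$ belongs to $C^\infty([0,T];\Sch)$, with $w(0)=0$ and $w(T)=-U(T)$ on $\Lambda$.

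\subsection{The values on $B$}
For $0\le s<\sigma$ and $\kappa=\sigma/(\sigma-s)\ge1$, the kernel of the free group gives
$$|e^{is\Delta}\psi_{\lambda,\sigma}(y)|=(4\pi\sigma\kappa)^{n/2}\,|(e^{is\kappa\Delta}\chi)(z)|,\qquad z=y+(\kappa-1)(y-\lambda).$$
We have $|e^{it\Delta}\chi(z)|\le C\jb z^{-n/2}$ uniformly in $t$. This is clear for bounded $z$. For large $z$ it follows from the dispersive estimate if $|t|\ge|z|$, and from the non-stationary phase bound $C|t|^{-n/2}(|t|/|z|)^n$ if $|t|\le|z|$. For $y\in B$ we have $|z|\ge(\kappa-2)r$, so $\kappa\le C\jb z$. Hence $|w_\lambda|\le C\sigma_\lambda^{n/2}$ and $|w|\le C\varepsilon^{n/2}$ on $[0,T]\times B$.

Now set
$$u(t)=U(t)+w(t)+\overline{w(T-t)}.$$
Then $u(T)$ vanishes on $\Lambda$, and so does $u(0)=\overline{u(T)}$. Since $U$ has no zeros, for small $\varepsilon$ the function $u$ has no zeros in $[0,T]\times B$. Finally, $(D_t-\Delta)u$ vanishes for $x$ outside the support of $\chi$. It suffices to define $V=-(D_t-\Delta)u/u$ on $[0,T]\times B$ and $V=0$ elsewhere. \qed

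\appendix

\section{The energy estimate}\label{appA}

We prove Lemma \ref{energy} by the bounded conjugation used in \cite{Doi,KB,AACG}. For the symbolic calculus and the sharp G{\aa}rding inequality we refer to \cite{Ku}. It is enough to establish the estimate for smooth solutions. Existence and uniqueness then follow by the usual duality and density argument, because $S^*$ has the same form as $S$. We take $\tau=0$; for $\tau=T$ one changes the sign of $\psi$ below.

For $M,\kappa\ge1$ consider the symbol of order zero
$$\psi(x,\xi)=-M\frac{x\cdot\xi}{\jb x(\kappa^2+|\xi|^2)^{1/2}},\qquad-\xi\cdot\nabla_x\psi\ge\frac{M|\xi|^2}{\jb x^3(\kappa^2+|\xi|^2)^{1/2}}.$$
Since $|c|\le C\jb x^{-3}$, we can fix $M$, independently of $\kappa$, so that $p=-2\xi\cdot\nabla_x\psi+ic\cdot\xi$ satisfies
$$\re p\ge\jb x^{-4}\jb\xi\qquad\text{for }|\xi|\ge\kappa.$$
We have $e^{\pm\psi}(x,D)e^{\mp\psi}(x,D)=I+O(\kappa^{-1})$ on $L^2$. So for $\kappa$ large $e^\psi(x,D)$ is invertible, and its inverse is a pseudodifferential operator of order zero. Put $\mathcal A=e^\psi(x,D)\jb D^s$, which is an isomorphism from $H^{\sigma+s,\mu}$ onto $H^{\sigma,\mu}$ for all $\sigma,\mu$. Then $v=\mathcal Az$ solves
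$$\partial_tv=i\Delta v-p(t,x,D)v+B(t)v+i\mathcal A(F+G),$$
with $B(t)$ uniformly bounded on $L^2$. The sharp G{\aa}rding inequality gives
$$\re(p(t,x,D)v,v)\ge\|v\|_{H^{1/2,-2}}^2-C\|v\|^2.$$
Estimating $(\mathcal AG,v)$ by the duality between $H^{-1/2,2}$ and $H^{1/2,-2}$, we get
$$\frac d{dt}\|v\|^2+\|v\|_{H^{1/2,-2}}^2\le C\big(\|v\|^2+\|F\|_{H^s}\|v\|+\|G\|_{H^{s-1/2,2}}^2\big).$$
Gronwall's inequality concludes the proof.

\section{Gaussian decay for the heat equation}\label{appB}

The following lemma is essentially contained in \cite{EKPV1}. We need it for complex valued functions, so we include a proof, based on the frequency function of Poon \cite{Po}.

\begin{Lemma}\label{heat}
Let $0<d\le1$ and let $w\in C^1([-d,0];H^2(\R^n))$ satisfy $|\partial_sw-\Delta w|\le M(|w|+|\nabla w|)$. If $e^{K|x|^2}w(0)\in L^2$ for every $K>0$, then $w(0)=0$.
\end{Lemma}

\begin{proof}
Suppose that $w(0)\ne0$. By the forward energy estimate, $w(s)\ne0$ for all $s$. Let $0<a\le d$ and $|y|=R\ge1$. The constants $C$ below do not depend on $a$ or $y$. Put
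$$\theta=a-s,\qquad\Gamma=\theta^{-n/2}e^{-|x-y|^2/4\theta},\qquad\mathcal L=\Delta-\frac{x-y}{2\theta}\cdot\nabla,\qquad f=\partial_sw-\Delta w.$$
Denote by $(\cdot,\cdot)_\Gamma$ the scalar product of $L^2(\Gamma dx)$, and set
$$H=\|w\|_\Gamma^2,\qquad I=\|\nabla w\|_\Gamma^2=-(\mathcal Lw,w)_\Gamma,\qquad\nu=\theta I/H.$$
From $\partial_s\Gamma=-\Delta\Gamma$ and $\|\mathcal Lw\|_\Gamma^2=\|\nabla^2w\|_\Gamma^2+I/2\theta$ we get, first for smooth $w$ and then by density,
$$H'=2\re(\mathcal Lw+f,w)_\Gamma,\qquad(\theta I)'=-2\theta\|\mathcal Lw+\tfrac12f\|_\Gamma^2+\tfrac12\theta\|f\|_\Gamma^2.$$
Since $-IH'\le2\big(\re(\mathcal Lw+\frac12f,w)_\Gamma\big)^2\le2\|\mathcal Lw+\frac12f\|_\Gamma^2H$, it follows that
\begin{equation}\label{freq}
\nu'\le\frac{\theta\|f\|_\Gamma^2}{2H}\le2M^2(1+\nu).
\end{equation}
Moreover $2|(f,w)_\Gamma|\le I+CH$, so that
\begin{equation}\label{logH}
-\frac{3\nu}\theta-C\le(\log H)'\le-\frac\nu\theta+C.
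\end{equation}

We have $H(-d)\le C$, and $H(-d/2)\ge e^{-CR^2}$ because $w(-d/2)\ne0$. The second inequality in \eqref{logH} shows that $\nu\le CR^2$ at some point of $[-d,-d/2]$. By \eqref{freq}, $\nu\le CR^2$ on $[-d/2,0]$. The first inequality in \eqref{logH} now gives
$$\log H(0)\ge-CR^2\big(1+\log(d/a)\big).$$
On the other hand, splitting the integral at $|x|=R/2$ and using the decay of $w(0)$, we find $H(0)\le C_ae^{-R^2/16a}$. Letting $R\to\infty$ we obtain $1/(16a)\le C(1+\log(d/a))$, which is false for small $a$.
\end{proof}

\end{document}
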